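\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vL}{\mathcal L}
\newcommand{\vE}{\mathcal E}
\newcommand{\vK}{\mathcal K}
\newcommand{\vC}{\mathcal C}
\newcommand{\gm}{\mathfrak m}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lessapprox}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[The Kramers-Fokker-Planck equation]{Large-time asymptotics for the
Kramers-Fokker-Planck equation with long-range and critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

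\begin{abstract}
We consider the Kramers-Fokker-Planck equation in $\R^n$ with a potential satisfying
$\na V=O(|x|^{-1-\rho})$. We prove that its semigroup is asymptotic to the rank-one
operator defined by the Maxwellian, multiplied by the heat kernel of the Witten
Laplacian at the origin, if $n\ge2$ and $\rho\ge0$, or if $n=1$ and $\rho>0$. These
ranges are optimal. For logarithmic potentials we compute the leading term
explicitly. For long-range decreasing potentials we obtain a Gaussian approximation
which is uniform in the position variables and has a sharp remainder.
\end{abstract}
\maketitle

\section{Introduction}

A particle subject to friction, thermal noise and a force $-\na V(x)$ is described,
after the usual normalizations, by the equation $\partial_tu+Pu=0$ on $\R^n_x\times\R^n_v$, where
\[
P=-\Delta_v+\tfrac14|v|^2-\tfrac n2+v\cdot\na_x-\na V(x)\cdot\na_v
\]
is the Kramers-Fokker-Planck (KFP) operator. We consider real $C^1$ potentials such that
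\begin{equation}\label{ass}
|\na V(x)|\le C\w{x}^{-1-\rho},\qquad \w{x}=(1+|x|^2)^{1/2},
\end{equation}
with $\rho\ge-1$. Then $S(t)=e^{-tP}$ is a contraction semigroup on $L^2(\R^{2n})$, and
\[
\gm(x,v)=(2\pi)^{-n/4}e^{-|v|^2/4-V(x)/2}
\]
is a stationary solution. If $\gm\in L^2$, the natural problem is the return to
equilibrium (\cite{cao,dms,hn}). We are mainly concerned with the case $\gm\notin L^2$. Put
$\vL^{2,s}=L^2(\R^{2n};\w x^{2s}dxdv)$ and $\vL^p=L^p(\R^n_x;L^2(\R^n_v))$.

For $n=3$, $\rho>2$ and $V\to0$ at infinity, X. P. Wang \cite{w} proved that
\begin{equation}\label{wang}
S(t)=(4\pi t)^{-n/2}\big(\w{\gm,\cdot}\gm+O(t^{-\ep})\big):\ \vL^{2,s}\to\vL^{2,-s},
\qquad s>n/2 .
\end{equation}
This formula was extended to $n=1$ with quickly decreasing potentials in \cite{nw}, and to
$n\ge4$ with $\rho>n-1$ in \cite{pwz}, where the case $n=2$ is listed as open. The
proofs rest on threshold expansions of the resolvent. Upper bounds are available under
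weaker conditions: see \cite{bdmms} for $V=0$, \cite{pwz,w,wz} for $\rho>1$,
\cite{gad} for bounded potentials and \cite{bds} for logarithmic ones. The decay of
derivatives is studied in \cite{sun}, and spectral properties for long-range
potentials in \cite{w2}.

Three further questions are raised in \cite{w}. Is there a version of \eqref{wang}
from $\vL^1$ to $\vL^\infty$? What is the decay rate for critical potentials
$V\sim a\ln|x|$? To what extent is $P$ approximated by the Witten Laplacian when there is
no spectral gap? We answer these questions and find the exact range of $\rho$ for which
a formula of the type \eqref{wang} always holds.

Let $\gamma$ be the standard Gaussian measure on $\R^n_v$, $\Pi f=\int f\,d\gamma$, and
$d\nu=e^{-V}dx$. In $L^2(\nu)$ the Witten Laplacian is the selfadjoint operator
$H=-\Delta_x+\na V\cdot\na_x$. Let $h_t(x,y)$ be the kernel of $e^{-tH}$ with respect to $\nu$.
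Put $k_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and let $\mathcal G(t)$ be the operator
with kernel $\gm(x,v)k_t(x-x')\gm(x',v')$.

\begin{theorem}\label{main}
(a). Let $n\ge1$ and $\na V(x)\to0$ as $|x|\to\infty$. Then
\[
\lim_{t\to\infty}\|S(t)-\gm\,e^{-tH}\Pi\,\gm^{-1}\|_{L^2\to L^2}=0 .
\]

(b). Let $n\ge1$, $0<\rho<1$ and $V\to0$ at infinity. Then
\begin{equation}\label{mainb}
\|S(t)-\mathcal G(t)\|_{\vL^1\to\vL^\infty}\le Ct^{-(n+\rho)/2},\qquad t\ge2,
\end{equation}
and the exponent is optimal. Moreover \eqref{wang} holds whenever $0<2\ep\le\rho$ and
$2\ep<s-n/2$.

(c). Let $\rho\ge0$. If $n=1$, assume also that
\begin{equation}\label{A2}
\int_{-r}^re^{V}dx\int_{-r}^re^{-V}dx\le Cr^2,\qquad r\ge1,
\end{equation}
which is automatic for $\rho>0$. Let $s>s'\ge0$ with $\gm\in\vL^{2,-s'}$. Then there is
$\ep>0$ such that, as $t\to\infty$,
\begin{equation}\label{mainc}
S(t)=h_t(0,0)\big(\w{\gm,\cdot}\gm+O(t^{-\ep})\big):\ \vL^{2,s}\to\vL^{2,-s}.
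\end{equation}
If in addition $x\cdot\na V(x)$ has a limit as $|x|\to\infty$, then
\begin{equation}\label{coef}
h_t(0,0)\sim\frac1{Z(t)},\qquad Z(t)=\int_{\R^n}e^{-V(x)-|x|^2/4t}\,dx .
\end{equation}
\end{theorem}

A potential satisfying \eqref{ass} with $\rho\ge1$ satisfies it with every $\rho<1$. So (b)
gives \eqref{wang} for all $n\ge1$ and all $\rho>0$. In (c) the potential may be
unbounded and need not have any regular behavior at infinity. An admissible $s'$
always exists, because $e^{-V}$ is polynomially bounded. For $V=a\ln\w x$ (with
$|a|<1$ if $n=1$), \eqref{coef} gives
\[
h_t(0,0)\sim\frac{\Gamma(\frac n2)}{\pi^{n/2}\,\Gamma(\frac{n-a}2)}\,(4t)^{-\frac{n-a}2}\quad(a<n),
\qquad h_t(0,0)\sim\frac{\Gamma(\frac n2)}{\pi^{n/2}\ln t}\quad(a=n),
\]
and for $a>n$ it gives the return to equilibrium. This proves the power law
expected in \cite{w}. The next result shows that the range of $\rho$ in (c) cannot be
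enlarged, even if one allows another coefficient and asks only for weak convergence.

\begin{theorem}\label{sharp}
Let $n\ge2$ and $-1<\rho<0$, or let $n=1$ and $\rho=0$. There is a potential satisfying
\eqref{ass}, with $\gm$ polynomially bounded, for which no function $c(t)$ has the
property that $\w{S(t)u,u}/c(t)\to|\w{\gm,u}|^2$ for every $u\in L^2$ compactly supported in $x$.
\end{theorem}

Our method is time-dependent and uses positivity in place of resolvent expansions.
Part (a) follows from the classical first-order corrector of the diffusion
approximation and the hypocoercivity functional of \cite{dms}. Part (b) is deduced by an
iteration over scales, in the spirit of \cite{bkl}. Part (c) is harder. A potential with
$\rho=0$ can have metastable wells at infinitely many scales, so the error must be
measured relative to a solution whose decay is irregular. The main new step is
Proposition \ref{key}, which compares the two generators on positive functions with a
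\emph{relative} error. Its proof combines Widman's hole-filling argument \cite{wid}
with bounds on Fisher informations. Such quantities are used for the overdamped limit
in \cite{dlps}.

Parts (a) and (b) are proved in Sections 2 and 3. Section 4 contains the low-energy
estimates for $\rho=0$. Part (c) and Theorem \ref{sharp} are proved in Section 5. The
facts needed about $h_t$ are established in Appendix A.

\section{The KFP operator and the Witten Laplacian}

In this section $\na V$ is only assumed to be bounded. Let $\mu=\nu\otimes\gamma$. The
unitary map $u\mapsto u/\gm$ onto $L^2(\mu)$ transforms $P$ into
\[
L=-\Delta_v+v\cdot\na_v+v\cdot\na_x-\na V\cdot\na_v .
\]
From now on functions are real, $\|\cdot\|$ and $\w{\cdot,\cdot}$ refer to $L^2(\mu)$, and
$L^2(\nu)$ is identified with the range of $\Pi$. We write $B_r=\{|x|<r\}$.

We recall some standard facts (see \cite{hn} for maximal accretivity). The space
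$C_0^\infty$ is a core for $L$. One has $L^*=JLJ$ with $Jf(x,v)=f(x,-v)$. Also
$\Pi(vf)=\Pi\na_vf$ and $\w{Lf,f}=\|\na_vf\|^2\ge\|(1-\Pi)f\|^2$, so that
\begin{equation}\label{energy}
\int_0^\infty\|\na_ve^{-tL}f\|^2dt\le\tfrac12\|f\|^2 .
\end{equation}
Girsanov's formula reads $e^{-tL}f(x,v)=\E[D_tf(X_t,W_t)]$. Here $dX=-Wdt$,
$dW=-Wdt+\sqrt2\,d\mathsf B$ with a Brownian motion $\mathsf B$, $(X_0,W_0)=(x,v)$, and $D_t$ is the stochastic
exponential of $2^{-1/2}\int\na V(X)\cdot d\mathsf B$. The formula extends from smooth to $C^1$
potentials by mollification. All moments of $D_1$ are bounded uniformly in $(x,v)$.
The semigroups $e^{-tL}$ and $e^{-tH}$ preserve positivity, constants and integrals,
and are contractions in every $L^p$.

\begin{lemma}\label{basic}
(a). If $|\na\psi(x)|\le a$, then $\|e^\psi e^{-tL}f\|\le e^{a^2t}\|e^\psi f\|$.

(b). For $1<p\le2$ and $x\in\R^n$,
\[
\|e^{-L}f(x,\cdot)\|_{L^{2p-1}(\gamma)}\le C_p\Big(\iint e^{-p|x-y|}|f(y,v)|^p\,dy\,d\gamma(v)\Big)^{1/p}.
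\]
\end{lemma}
\begin{proof}
(a) is Davies' argument; compare \cite{gad}. We may take $\psi$ bounded. Then
\[
\w{Lf,e^{2\psi}f}=\|e^\psi\na_vf\|^2-2\w{e^\psi\na_vf,e^\psi f\na\psi}\ge-a^2\|e^\psi f\|^2 ,
\]
and Gronwall's lemma applies.

(b). Put $F(y,v)=e^{-|x-y|}|f(y,v)|$ and $\Psi(v)=\|F(\cdot,v)\|_{L^p(dy)}$, and let $1<r<p$.
Given $W_1$, the variable $X_1$ is Gaussian with a fixed nondegenerate covariance. By
H\"older's inequality,
\[
|e^{-L}f(x,v)|\le Ce^{|v|}\big(\E F(X_1,W_1)^r\big)^{1/r}\le Ce^{|v|}\big(\E\Psi(W_1)^r\big)^{1/r}.
\]
By Nelson's theorem \cite{nel}, $\phi\mapsto\E\phi(W_1)$ is a contraction from $L^a(\gamma)$ to
$L^{1+e^2(a-1)}(\gamma)$. So the last factor has norm at most $\|\Psi\|_{L^p(\gamma)}$ in
$L^q(\gamma)$, where $q=r+e^2(p-r)$. For $r$ near $1$ we have $q>2p-1$, and the factor $e^{|v|}$
is absorbed by H\"older's inequality.
\end{proof}

Cutting off and mollifying shows that $C_0^\infty$ is a core for $H$. If $\phi(x)$ is
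bounded and Lipschitz, then
\begin{equation}\label{boch}
\|\phi\na^2g\|\le C\big(\|\phi Hg\|+\|\phi|\na V|\na g\|+\||\na\phi|\na g\|\big),\qquad g\in D(H).
\end{equation}
Indeed, with $w=\phi^2e^{-V}$, two integrations by parts give
\[
\int w\,(|\na^2g|^2-|\Delta g|^2)\,dx=\int\na w\cdot(\Delta g\,\na g-\na^2g\,\na g)\,dx,
\]
and \eqref{boch} follows from the Cauchy-Schwarz inequality. For $g=g(x)$ put
$\tilde g=g+v\cdot\na g$. Then $L^*g=-v\cdot\na g$ and
$L^*\tilde g=Hg-(v\cdot\na^2g\,v-\Delta g)$. Hence, for $f\in D(L)$ and $g\in D(H)$,
\begin{equation}\label{id}
\w{Lf,g}=-\w{\na_vf,\na g},\qquad \w{Lf,\tilde g}=\w{f,Hg}-\w{\na_vf,\na^2g\,v}.
\end{equation}
The next lemma is a form of the estimate of \cite{dms}.

\begin{lemma}\label{st}
Let $f=e^{-tL}f_0$ and $u=(1+H)^{-1}\Pi f$. Then
\[
\int_0^\infty\big(\|f-u\|^2+\|\na u\|^2\big)dt\le C\|f_0\|^2 .
\]
\end{lemma}
\begin{proof}
We may assume $f_0\in D(L)$. Put $D^2=\w{f,Hu}=\|Hu\|^2+\|\na u\|^2$. By \eqref{boch},
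$\|\na^2u\|\le CD$. By \eqref{id},
$\|\na\partial_tu\|^2\le\w{\partial_tf,\partial_tu}=\w{\na_vf,\na\partial_tu}$, so
$\|\na\partial_tu\|\le\|\na_vf\|$. Using \eqref{id} again,
\[
\frac d{dt}\w{f,v\cdot\na u}=-D^2+\w{\na_vf,\na^2u\,v-\na u+\na\partial_tu}
\le-\tfrac12D^2+C\|\na_vf\|^2 .
\]
Now integrate, using \eqref{energy}, $|\w{f,v\cdot\na u}|\le\|f_0\|^2$ and $f-u=(1-\Pi)f+Hu$.
\end{proof}

\begin{prop}\label{L2}
Put $\vE(t)=e^{-tL}-e^{-tH}\Pi$. Suppose that for some $\ep>0$ and $K\ge1$,
\begin{equation}\label{rel}
\||\na V|\na g\|\le\ep\|\na g\|+K\|Hg\|,\qquad g\in D(H).
\end{equation}
Then $\|\vE(t)\|\le C(\ep+Kt^{-1/4})$ for $t\ge1$, with $C$ independent of $\ep$ and $K$.
\end{prop}
\begin{proof}
Put $\tau=\sqrt t$, $\eta=\ep+K\tau^{-1/2}$ and $A=e^{-\tau H}\Pi$. Let $\|f_0\|=\|g_0\|=1$,
$\sigma\ge0$, $f(s)=e^{-sL}f_0$ and $g(s)=e^{-(\sigma+\tau-s)H}g_0$. By \eqref{id},
\[
\frac d{ds}\w{f,\tilde g}=\w{\na_vf,\na^2g\,v+\na Hg}.
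\]
By \eqref{boch}, \eqref{rel} and the spectral theorem,
$\int_0^\sigma(\|\na^2g\|^2+\|\na Hg\|^2)ds\le C\eta^2$ and $\|\tilde g-g\|\le\eta$. So
\eqref{energy} gives $Ae^{-\sigma L}=e^{-\sigma H}A+O(\eta)$, uniformly in $\sigma$. Taking
adjoints and conjugating by $J$, we get the same formula for $e^{-\sigma L}A$.

By Lemma \ref{st} there is $s\in[0,t]$ such that
\[
\|(1-A^2)f(s)\|\le\|f(s)-u(s)\|+\sqrt{2\tau}\,\|\na u(s)\|\le Ct^{-1/4}.
\]
Therefore $f(t)=e^{-(t-s)L}A\,Ae^{-sL}f_0+O(\eta)=e^{-(t+2\tau)H}\Pi f_0+O(\eta)$. Finally
$\|e^{-(t+2\tau)H}-e^{-tH}\|\le2\tau/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
It suffices to show that for each $\ep>0$, \eqref{rel} holds with some $K$. Otherwise
there are $g_j$ with $\|\na g_j\|=1$, $Hg_j\to0$ and $\||\na V|\na g_j\|\ge\ep$. By
\eqref{boch} and Rellich's theorem, a subsequence of $\na g_j$ converges to some $\xi$,
weakly in $L^2(\nu)$ and strongly in $L^2_{loc}$. For each $l$ we have
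$\w{\xi,\na g_l}=\lim_j\w{Hg_j,g_l}=0$, hence $\xi=0$. Since $\na V\to0$ at infinity,
$|\na V|\na g_j\to0$ in $L^2(\nu)$ along the subsequence. This is a contradiction.
\end{proof}

\section{Large-time behavior for decreasing potentials}

Assume the hypotheses of Theorem \ref{main} (b). Then $q=e^{-V}-1=O(\w x^{-\rho})$, and
$u\mapsto u/\gm$ identifies $\vL^p$ with $L^p(dx;L^2(\gamma))$, with equivalent norms. The operator
$\mathcal G(t)$ becomes $G_tf=e^{t\Delta}(e^{-V}\Pi f)$.

\begin{lemma}\label{free}
$\|e^{-tL}-G_t\|\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
By Theorem \ref{main} (a), we may replace $e^{-tL}$ by $e^{-tH}\Pi$. Since $q\to0$ at infinity
and $\|e^{\tau\Delta}\|_{L^2\to L^\infty}\to0$, we have $\|qe^{\tau\Delta}\|\to0$ as $\tau\to\infty$.
Fix $0<\ep<1$ and let $\tau=\ep t$. For $\|u_0\|=\|g_0\|=1$ put $u(s)=e^{-sH}u_0$ and
$g(s)=e^{(t+\tau-s)\Delta}g_0$. For $0<s<t$,
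\[
\frac d{ds}\w{u,g}=-\int q\,(\na u\cdot\na g+u\Delta g)\,dx=o(1)\big((s\tau)^{-1/2}+\tau^{-1}\big),
\]
uniformly in $u_0,g_0$ as $t\to\infty$. Thus $G_\tau u(t)=G_{t+\tau}u_0+o(1)=G_tu_0+O(\ep)+o(1)$. Also
\[
u(t)-G_\tau u(t)=(1-e^{\tau\Delta})u(t)-e^{\tau\Delta}qu(t)=O(\sqrt\ep)+o(1).
\]
Since $\ep$ is arbitrary, the lemma follows.
\end{proof}

For $y\in\R^n$ and $r\ge1$, set $\|f\|_{y,r}=r^{n/2}\|e^{|x-y|/r}f\|$.

\begin{lemma}\label{atom}
Let $0<\alpha<1$. If $\int f\,d\mu=0$, then for all $y\in\R^n$, $r\ge1$ and $t\ge0$,
\[
\|e^{-tL}f\|\le C_\alpha\,r^\alpha(r^2+t)^{-n/4-\alpha/2}\|f\|_{y,r}.
\]
\end{lemma}
\begin{proof}
Let $\Lambda\ge2$, $R=\Lambda r$ and $t=R^2$. As $f$ has mean zero, we may replace the kernel
$k_t(x-x')$ in $G_tf$ by $k_t(x-x')-k_t(x-y)$. This gives
\[
\|G_tf\|_{y,R}\le C\int\frac{|x-y|}Re^{|x-y|/R}|f|\,d\mu\le C_1\Lambda^{-1}\|f\|_{y,r}.
\]
For $F=(e^{-tL}-G_t)f$, Lemmas \ref{basic} (a) and \ref{free} give, as $R\to\infty$,
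\[
\|e^{|x-y|/R}F\|^2\le\|F\|\,\|e^{2|x-y|/R}F\|\le o(1)\|e^{|x-y|/r}f\|^2 .
\]
Fix $\Lambda$ with $2C_1\Lambda^{-1}\le\Lambda^{-\alpha}$. For $r\ge r_0$ large we obtain
$\|e^{-R^2L}f\|_{y,R}\le\Lambda^{-\alpha}\|f\|_{y,r}$. The mean is conserved, so this can be
iterated. It proves the lemma at the times $r^2(\Lambda^2+\dots+\Lambda^{2j})$, and
contractivity covers the other times. For $r<r_0$ use $\|f\|_{y,r_0}\le C\|f\|_{y,r}$.
\end{proof}

\begin{prop}\label{12}
For $t\ge1$, $\|e^{-tL}-G_t\|_{\vL^1\to L^2}\le Ct^{-n/4-\rho/2}$.
\end{prop}
\begin{proof}
All constants below are independent of $y\in\R^n$. For $s\ge1$, the function
$\varphi_s=k_s(x-v-y)$ satisfies $(\partial_s+L)\varphi_s=\na V\cdot\na_x\varphi_s$. Its mass
\[
m(s)=\int\varphi_s\,d\mu=1+\int q(x)k_{s+1/2}(x-y)\,dx
\]
is bounded below. Since $\rho<n$, we have $m=1+O(s^{-\rho/2})$ and $m'=O(s^{-1-\rho/2})$.
Put $\Phi_s=\varphi_s/m(s)$ and $F_s=(\partial_s+L)\Phi_s$. Then $\int F_s\,d\mu=0$ and
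\begin{equation}\label{source}
|F_s|\le Cs^{-(n+1)/2}\big(\w x^{-1-\rho}+s^{-(1+\rho)/2}\big)e^{2|v|-2|x-y|/\sqrt s}.
\end{equation}

We split $F_s$ into localized pieces of mean zero. Let $\chi_r=\chi(x/r)$, where
$0\le\chi\in C_0^\infty(B_2)$ equals $1$ on $B_1$, and let $r$ run over the powers of $2$ in
$[1,\sqrt s]$. Put $c_r=\int\chi_rF_s\,d\mu/\int\chi_r\,d\mu$. Since $e^{-V}\na V=-\na q$,
\[
\int\chi_r\na V\cdot\na_x\varphi_s\,d\mu=\iint q\,\dv_x(\chi_r\na_x\varphi_s)\,dx\,d\gamma .
\]
It follows that $|c_r|\le Cs^{-(n+1)/2}r^{-1-\rho}e^{-2|y|/\sqrt s}$. Set
$F^r=\chi_r(F_s-c_r)$ and $F^{1/2}=0$. These functions have mean zero, and \eqref{source} gives
\[
\|F^r-F^{r/2}\|_{0,r}\le Cs^{-(n+1)/2}r^{n-1-\rho}.
\]
For the largest $r$, the same bound holds for $\|F_s-F^r\|_{y,\sqrt s}$. Take
$\rho<\alpha<1$. By Lemma \ref{atom},
\[
\|e^{-(t-s)L}F_s\|\le Cs^{-(n+1)/2}\sum_{r\le\sqrt s}r^{n-1+\alpha-\rho}(r^2+t-s)^{-n/4-\alpha/2}.
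\]
For $s\le t/2$ this is at most $Cs^{-1+(\alpha-\rho)/2}t^{-n/4-\alpha/2}$. For $s\ge t/2$ we
bound the last factor by $r^{-(n-1)/2}(t-s)^{-1/4-\alpha/2}$ and obtain
$Ct^{-(n+3)/4+(\alpha-\rho)/2}(t-s)^{-1/4-\alpha/2}$. Integration over $[1,t]$ and Duhamel's formula give
\[
\|e^{-(t-1)L}\Phi_1-\Phi_t\|\le Ct^{-n/4-\rho/2}.
\]

Now let $\|f\|_{\vL^1}=1$, with $f$ supported in the unit cube centered at $y$, and put
$a=\int f\,d\mu$. By Lemma \ref{basic} (b) with $p=2$ and duality, $\|e^{-L}f\|_{y,1}\le C$. Apply Lemma
\ref{atom} to $e^{-L}f-a\Phi_1$. It shows that $e^{-tL}f=a\Phi_t+O(t^{-n/4-\rho/2})$ in $L^2(\mu)$.
Both $a\Phi_t$ and $G_tf$ equal $ak_t(x-y)$ up to an error of the same order. Summing over cubes ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Let $f,g$ have norm one in $\vL^1$. Proposition \ref{12} also holds for $L^*$, so
$\w{e^{-2tL}f,g}=\w{G_tf,G_tg}+O(t^{-(n+\rho)/2})$. Moreover
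\[
\w{G_tf,G_tg}-\w{G_{2t}f,g}=\int q\,G_tf\,G_tg\,dx=O(t^{-(n+\rho)/2}).
\]
This proves \eqref{mainb}. Formula \eqref{wang} follows, because
$|k_t(x-x')-k_t(0)|\le Ct^{-n/2-\ep}\w x^{2\ep}\w{x'}^{2\ep}$ and $\vL^{2,s-2\ep}\subset\vL^1$.

For the optimality, take $V=\w x^{-\rho}$, $f=1_{B_1}$ and $e_t=(e^{-tL}-G_t)f$. Then
\[
\int q\,(G_tf)^2dx=\w{e_{2t},f}-2\w{e_t,G_tf}-\w{e_t,Je_t}.
\]
The left side is at most $-ct^{-(n+\rho)/2}$. The last term is $O(t^{-n/2-\rho})$ by
Proposition \ref{12}, and $G_tf$ is bounded in $\vL^1$. Hence $\|e_t\|_{\vL^\infty}$ is not $o(t^{-(n+\rho)/2})$.
\end{proof}

\section{Low-energy estimates for critical potentials}

We now assume $|\na V|\le C\w x^{-1}$, together with \eqref{A2} if $n=1$. Several statements
contain an arbitrarily large number $N$. Multiplicative constants, and the thresholds
meant by ``$\la$ small'' or ``$t$ large'', may depend on $N$. The positive exponents denoted by
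$c,C,\delta,\delta_0$ do not.

Integration along segments gives $|V(x+y)-V(x)|\le C\ln(2+|y|)$. So for $r\ge1$ the Poincar\'e
inequality holds in $L^2(B_r,\nu)$ with constant $Cr^C$. Put
$E(r)=\int_{B_r}|\na g|^2d\nu$. For $r\ge1$ we also have two scale-invariant estimates:
\begin{gather}
\inf_{a\in\R}\int_{B_{4r}\setminus B_r}|g-a|^2d\nu\le Cr^2E(4r),\label{P}\\
\max_{|x|=r}g\le C\min_{|x|=r}g\qquad\text{if $g>0$ and $|Hg|\le r^{-2}g$ on $B_{2r}$.}\label{Har}
\end{gather}
For $n\ge2$ these are the usual Poincar\'e and Harnack inequalities \cite{gt} on a
connected annulus. Indeed, after rescaling, $V$ has bounded gradient there.
For $n=1$, \eqref{P} with $a=g(0)$ follows from the Cauchy-Schwarz inequality and
\eqref{A2}. Testing $Hg$ against $\chi_r^2/g$ gives
$\int_{B_r}|(\ln g)'|^2d\nu\le Cr^{-2}\nu(B_{2r})$, and \eqref{Har} follows in the same way.

\begin{lemma}\label{hole}
For $R\ge1$ and $g\in W^{2,2}_{loc}$,
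\[
E(R)\le CR^{-c}E(R^2)+CR^C\int_{B_{R^2}}|Hg|^2d\nu .
\]
Consequently $\|\vE(t)\|\le Ct^{-c}$ for $t\ge1$.
\end{lemma}
\begin{proof}
Let $a$ be the mean of $g$ on $B_{4r}\setminus B_r$. Test $Hg$ against $\chi_r(g-a)$, and use
\eqref{P} and the Poincar\'e inequality on $B_{4r}$:
\[
E(r)\le CE(4r)^{1/2}\big((E(4r)-E(r))^{1/2}+r^C\|1_{B_{4r}}Hg\|\big).
\]
Hence $E(r)\le\vartheta E(4r)+Cr^C\|1_{B_{4r}}Hg\|^2$ with a fixed $\vartheta<1$. Iterating from
$R$ to $R^2$ proves the first assertion. It implies \eqref{rel} with $\ep=CR^{-c}$ and
$K=CR^C$. In Proposition \ref{L2} we take for $R$ a small power of $t$.
\end{proof}

\begin{lemma}\label{grad}
There is $\delta_0\in\,]0,\frac12]$ with the following property. If $\la$ is small, $g\in W^{2,2}_{loc}$ is positive and bounded,
and $|Hg|\le\la g$ on $\R^n$, then $|\na g|\le\la^{\delta_0}g$ on $\R^n$.
\end{lemma}
\begin{proof}
For a large fixed $k$,
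\[
-H\w x^{2k}=2k\w x^{2k-2}\Big(n+2(k-1)\frac{|x|^2}{\w x^2}-x\cdot\na V\Big)\ge1 .
\]
Put $R=\la^{-1/4k}$. If $|x|\ge\sqrt R$, the Harnack inequality and the interior gradient
estimate on the ball of center $x$ and radius $\sqrt R/2$ give $|\na g(x)|\le CR^{-1/2}g(x)$.

To treat $|x|\le\sqrt R$, solve $Hg_1=0$ in $B_R$ with $g_1=g$ on $\partial B_R$. The maximum
principle, with the barrier $\w R^{2k}-\w x^{2k}$, gives
$|g-g_1|\le C\sqrt\la\,\sup_{B_R}g$. By \eqref{Har} for $g$, $\sup g_1\le C\inf g_1$.
So $g$ and $g_1$ are comparable to $g(0)$ on $B_R$. Next apply \eqref{Har} to
$g_1-\inf_{B_{2r}}g_1$. With the maximum principle, this gives
$\osc_{B_r}g_1\le(1-C^{-1})\osc_{B_{2r}}g_1$ for $1\le r\le R/2$. Thus
$\osc_{B_{2\sqrt R}}g\le C\la^cg(0)$. The interior gradient estimate on unit balls completes the proof.
\end{proof}

In the next statement, each of the two terms on the left is trivially bounded by
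$\la\Theta$. The point is the gain $\la^\delta$ for their difference.

\begin{prop}\label{key}
There is $\delta\in\,]0,1]$ such that the following holds for every $N$ and all small $\la$.
Let $f\in\R+D(L)$ and $g\in\R+D(H)$ satisfy
\[
\la^N\le f,g\le3,\qquad |Lf|\le\la f,\qquad|Hg|\le\la g .
\]
Let $\omega=e^{-\varsigma\w x}$ with $0<\varsigma\le\la^2$, and $\Theta=\int fg\,\omega\,d\mu$. Then
\[
\Big|\int(g\,Lf-f\,Hg)\,\omega\,d\mu\Big|\le C_N\la^{1+\delta}\Theta .
\]
\end{prop}
\begin{proof}
Write $A\les B$ if $A\le C_{\ep,N}\la^{-\ep}B$ for every $\ep>0$. Thus $|\ln f|+|\ln g|\les1$.
Put $\bar f=\Pi f$, and let $\vK$ denote convolution in $x$ with $e^{-|x|}$.

\emph{Step 1: pointwise bounds.} Splitting at $|v|=\la^{-\ep}$ and using $\la^N\le f\le3$, we get
\begin{equation}\label{mom}
\Pi(\w v^kf)\les\bar f\qquad\text{for each }k.
\end{equation}
The inequality $Lf\le\la f$ implies $f\le e^\la e^{-L}f$. Lemma \ref{basic} (b) then gives
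$\bar f^{\,p}\le C_p\vK\bar f$ for all $p\in\,]1,2]$. Since $\bar f\ge\la^N$, it follows that
\begin{equation}\label{smooth}
\bar f\les\vK\bar f .
\end{equation}
By Lemma \ref{grad}, $|\na g|\le\la^{\delta_0}g$. In particular
\begin{equation}\label{slow}
\vK(\omega ge^{-V})\le C\omega ge^{-V}.
\end{equation}
Set $b=\omega\,\vK\bar f$. Then $|\na b|\le2b$, and $\int bg\,d\nu\le C\Theta$ by \eqref{slow}.
We shall estimate the four finite quantities
\begin{align*}
I_1&=\int g\frac{|\na_vf|^2}f\,\omega\,d\mu,& I_2&=\int g\frac{|\na b|^2}b\,d\nu,\\
I_3&=\int b\frac{|\na g|^2}g\,d\nu,& I_4&=\int b\frac{|\na^2g|^2}g\,d\nu .
\end{align*}

\emph{Step 2: estimate of $I_1$.} For $F\in C^2$, the chain rule
$LF(f)=F'(f)Lf-F''(f)|\na_vf|^2$ holds in distributions, by approximation from the
core. Take $F(f)=f^2$ and test against cut-offs of $\w v^k\omega$. This gives
\begin{equation}\label{tail}
\int\w v^k|\na_vf|^2\omega\,d\mu\le C_k\int\omega\,d\nu\le C_k\la^{-2N}\Theta .
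\end{equation}
We may therefore test against $\omega\tilde g$. As in \eqref{id}, we obtain
\[
\int LF(f)\,\tilde g\,\omega\,d\mu=\int\big(F(f)Hg-F'(f)\na_vf\cdot\na^2g\,v\big)\omega\,d\mu
-\int F(f)\,\tilde g\,v\cdot\na\omega\,d\mu .
\]
By the Cauchy-Schwarz inequality, \eqref{mom} and \eqref{smooth},
$\int|\na_vf||\na^2g||v|\,\omega\,d\mu\les\sqrt{I_1I_4}$. The choice $F(f)=f$ yields
\begin{equation}\label{goal}
\Big|\int(g\,Lf-f\,Hg)\,\omega\,d\mu\Big|\les\la^{1+\delta_0}\Theta+\sqrt{I_1I_4}.
\end{equation}
The choice $F(f)=f\ln f$ yields
\[
\int\tilde g\,\frac{|\na_vf|^2}f\,\omega\,d\mu\les\la\Theta+\sqrt{I_1I_4}.
\]
We have $\tilde g\ge g/2$ where $2|v|\le\la^{-\delta_0}$. By \eqref{tail} with $k$ large, the
remaining region contributes $O(\la\Theta)$ both to this integral and to $I_1$. Hence
\begin{equation}\label{I1}
I_1\les\la\Theta+I_4 .
\end{equation}

\emph{Step 3: estimates of $I_2$ and $I_3$.} Let $\Sigma=\Pi(v\otimes\na_vf)=\Pi((v\otimes v-\mathrm{Id})f)$.
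The first moment of $Lf$ gives, in distributions,
\[
\na\bar f=\Pi(vLf)-\Pi\na_vf+\Sigma\na V-\dv\Sigma .
\]
Put $j=\Pi(|\na_vf|^2/f)$. By \eqref{mom}, $|\Pi(vLf)|\les\la\bar f$ and
$|\Pi\na_vf|+|\Sigma|\les(\bar fj)^{1/2}$. Apply $\vK$, letting the divergence fall on its kernel:
\[
|\na\vK\bar f|\les\la\,\vK\bar f+(\vK\bar f\;\vK j)^{1/2}.
\]
With \eqref{slow}, this gives $I_2\les\la^2\Theta+I_1$. Testing $Hg$ against $b\ln g$ gives
$I_3\les\la\Theta+\sqrt{I_2I_3}$. Together with \eqref{I1}, we obtain
\begin{equation}\label{I123}
I_1+I_2+I_3\les\la\Theta+I_4 .
\end{equation}

\emph{Step 4: estimate of $I_4$.} Let $\phi=(b/g)^{1/2}$ and $I=I_2+I_3$. Then
\[
\|\phi g\|^2\le C\Theta,\qquad \|\phi\na g\|^2\le I,\qquad\|g\na\phi\|^2\le I.
\]
Let $R=\la^{-\sigma}$, with $\sigma>0$ small and independent of $N$. By \eqref{boch},
\[
I_4\le C\big(\la^2\Theta+(\la^{2\delta_0}+R^{-2})I+\|1_{B_R}\phi\na g\|^2\big).
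\]
On $B=B_{R^2}$ the function $g$ is comparable to $g(0)$, provided $2\sigma\le\delta_0$. Let $a$ be the $\nu$-mean of
$\phi$ on $B$. For $\sigma$ small, the Poincar\'e inequality on $B$ gives
\[
\|1_B(\phi-a)\na g\|^2\le CR^C\la^{2\delta_0}\|g\na\phi\|^2\le C\la^{\delta_0}I .
\]
In particular $a^2E(R^2)\le CI$. Also $a^2\|1_BHg\|^2\le C\la^2\Theta$. Lemma \ref{hole} now shows that
$a^2E(R)\le CR^{-c}I+CR^C\la^2\Theta$. For $\sigma$ small we conclude that
\[
I_4\le C\la^c(I+\la\Theta).
\]
By \eqref{I123}, $I_4\les\la^{1+c}\Theta$ and $I_1\les\la\Theta$. Inserting these bounds in \eqref{goal} proves the proposition.
\end{proof}

The pointwise bounds required in this section are produced by averaging in time. Let
$\theta$ be the probability density on $]0,1[$ proportional to $e^{-1/(\sigma(1-\sigma))}$. For
$A=L$ or $H$, put
\[
M_A(\tau)=\int_0^1\theta(\sigma)e^{-\sigma\tau A}d\sigma .
\]
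Let $u\in L^2$ with $0\le u\le1$, let $t\ge1$, and put $F=t^{-N}+M_A(\tau)u$. Then
\begin{equation}\label{aver}
|AF|\le C_{\ep,N}\,t^\ep\tau^{-1}F\qquad\text{for every }\ep>0 .
\end{equation}
Indeed, $AF=\tau^{-1}\int\theta'e^{-\sigma\tau A}u\,d\sigma$ and $|\theta'|\le C_\ep\theta^{1-\ep}$, so
Jensen's inequality gives $|AF|\le C_\ep\tau^{-1}F^{1-\ep}$. The same proof applies with
$\theta$ replaced by $(1+a\sigma)\theta$, uniformly in $a\in[0,1]$.

\section{Large-time behavior for critical potentials}

We keep the assumptions and conventions of Section 4 until the proof of Theorem \ref{sharp}.

\begin{prop}\label{relative}
There is $c>0$ such that for every $N$, all large $t$, and all $f$ with $0\le f\le1$
supported in $\{|x|\le t/2\}$,
\[
\|\vE(t)f\|\le C_N\big(t^{-c}\|e^{-t'H}\Pi f\|+t^{-N}\big),\qquad t'=t-t^{1-c}.
\]
\end{prop}
\begin{proof}
In Steps 1 and 2 we allow $f$ to be supported in $\{|x|\le t\}$. Put
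\[
\beta=\delta_0/4,\quad\kappa=\beta\delta/7,\quad a=t^{-2\kappa},\quad M=M_H(t^{1-\kappa}),\quad\omega=e^{-\w x/t^2}.
\]

\emph{Step 1: comparison of time averages.} Let $g\in L^2(\nu)$ with $0\le g\le1$, and set
\[
f_s=t^{-N}+M_L(as)e^{-sL}f,\qquad g_s=t^{-N}+Me^{-(t-s)H}g,\qquad\Phi(s)=\int f_sg_s\,\omega\,d\mu .
\]
Then $\partial_sg_s=Hg_s$ and $\partial_sf_s=-L\hat f_s$, where $\hat f_s$ is defined like $f_s$
with $(1+a\sigma)\theta$ in place of $\theta$. Thus $f_s\le\hat f_s\le(1+a)f_s$. By \eqref{aver},
\[
|Hg_s|\le t^{-1+3\kappa/2}g_s,\qquad |L\hat f_s|\le\la\hat f_s\quad\text{with }\la=t^{3\kappa}/s .
\]
For $s_0:=t^\beta\le s\le t$ we have $t^{-1+3\kappa}\le\la\le t^{-\beta/2}$. So Proposition
\ref{key}, with $2N/\beta$ in place of $N$, applies to $\hat f_s$ and $g_s$. Since
\[
\Phi'=-\int(g_sL\hat f_s-\hat f_sHg_s)\,\omega\,d\mu+\int(f_s-\hat f_s)Hg_s\,\omega\,d\mu,
\]
we get $|\Phi'|\le C(t^{6\kappa}s^{-1-\delta}+t^{-1-\kappa/2})\Phi$. Hence
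$\Phi(t)=(1+O(t^{-\kappa/2}))\Phi(s_0)$.

The number $\Phi(s_0)$ is an average, over times $\sigma\le2t^\beta$, of
\[
\Psi(\sigma)=\int(t^{-N}+e^{-\sigma L}f)\,g_{s_0}\omega\,d\mu .
\]
By Lemma \ref{grad}, $|L^*(g_{s_0}\omega)|\le Ct^{-2\beta}|v|\,g_{s_0}\omega$. The argument for \eqref{mom} then gives
$|\Psi'|\le Ct^{-3\beta/2}\Psi$. Also $g_{s_0}/g_0=1+O(t^{\beta-1/2})$. Altogether,
\[
\Phi(t)=(1+O(t^{-c}))\int(t^{-N}+f)\,g_0\,\omega\,d\mu .
\]
The additive constants $t^{-N}$ contribute $O(t^{C-N})$ to both sides. On $B_{3t}$ we have
$\omega=1+O(t^{-1})$. By Lemma \ref{basic} (a) with $\psi=\frac12(|x|-t)_+$, the mass of
$e^{-sL}f$ outside $B_{3t}$ is exponentially small for $s\le2t$. Put
\[
u=M\Pi M_L(at)e^{-tL}f,\qquad w=Me^{-tH}\Pi f .
\]
As $N$ is arbitrary, we have proved that
$|\w{u-w,g}|\le Ct^{-c}\w{w,g}+Ct^{-2N}$ for all $g$ as above. Taking for $g$ indicator
functions, we see that $(|u-w|-Ct^{-c}w)_+$ has integral $O(t^{-2N})$. This function is bounded by $1$, so
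\begin{equation}\label{uw}
\|u-w\|\le Ct^{-c}\|e^{-tH}\Pi f\|+Ct^{-N}.
\end{equation}

\emph{Step 2: removal of the averages.} Let $T=t^{1-\kappa/2}$. We use Lemma \ref{hole} and
$\|e^{-TH}(1-e^{-\sigma H})\|\le\sigma/T$. They give $e^{-TH}M=e^{-TH}+O(t^{-c})$ and, for $\sigma\le at$,
\[
e^{-TH}\Pi e^{-\sigma L}=e^{-(T+\sigma)L}+O(t^{-c})=e^{-TL}+O(t^{-c}).
\]
Hence $e^{-TH}M\Pi M_L(at)=e^{-TL}+O(t^{-c})$, and
\[
\|\vE(t+T)f-e^{-TH}(u-w)\|\le Ct^{-c}\big(\|e^{-tL}f\|+\|e^{-tH}\Pi f\|\big).
\]
By \eqref{uw},
\begin{equation}\label{iter}
\|\vE(t+t^{1-\kappa/2})f\|\le Ct^{-c}\big(\|\vE(t)f\|+\|e^{-tH}\Pi f\|\big)+Ct^{-N}.
\end{equation}

\emph{Step 3: iteration.} Apply \eqref{iter} $k$ times, going backward from the final time $t$. For $t$
large, all the times involved exceed $t-t^{1-\kappa/4}\ge t/2$. The remaining term containing $\vE$ is at most
$C_kt^{-kc}\|f\|\le C_kt^{C-kc}$, which is $O(t^{-N})$ for $k$ large.
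\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
Write $h_t=h_t(\cdot,0)$. Let $f\ge0$ with $\|\w x^sf\|\le1$, and put $F=e^{-L}f$. By Lemma
\ref{basic}, $\|\w x^sF\|\le C$ and $\int_{|x|\le t}F^3d\mu\le Ct^C$. Let $F_1$ be the restriction of
$F$ to $\{|x|\le t/2,\ F\le t^K\}$. For $K$ large, $\|F-F_1\|\le Ct^{-s}$. Apply
Proposition \ref{relative} to $t^{-K}F_1$ with $N=K+s$. Since $0\le F_1\le F$,
\[
\|\vE(t)F\|\le Ct^{-c}\|e^{-t'H}\Pi F\|+Ct^{-s}.
\]
By \eqref{low}, \eqref{shift} and Proposition \ref{heat}, the right side is
$O(t^{-\ep})\|h_t\|$, and
\[
\Big\|e^{-(t+1)L}f-\Big(\int f\,d\mu\Big)h_t\Big\|\le Ct^{-\ep}\|h_t\|\,\|\w x^sf\|.
\]
This extends to signed $f$ by linearity and to $L^*$ by conjugation with $J$. Take the
scalar product of the two expansions, and use $|\int f\,d\mu|\le C\|\w x^sf\|$:
\[
\w{e^{-(2t+2)L}f,g}=\|h_t\|^2\Big(\int f\,d\mu\int g\,d\mu+O(t^{-\ep})\|\w x^sf\|\,\|\w x^sg\|\Big).
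\]
By \eqref{shift}, $\|h_t\|^2=(1+O(t^{-1}\ln t))\,h_{2t+2}(0,0)$. This proves \eqref{mainc}.
Formula \eqref{coef} is Proposition \ref{Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We construct a potential with two escape routes. Let $\ep=-\rho$ if $n\ge2$ and $\ep=\frac12$ if $n=1$. Let $\zeta\ge0$ be smooth,
vanish near $0$, and equal $r^\ep$ for $r\ge1$. Put
\[
V=-4\ln\w x+U,\qquad U=\zeta(|x|)\Big(\frac12-\frac{x_1^2}{|x|^2}\Big)_+^2,\qquad d=n+4 .
\]
Then $U=0$ on the double cone $\vC=\{2x_1^2\ge|x|^2\}$, which is all of $\R$ if $n=1$.
Condition \eqref{ass} holds, $\na V\to0$, $x\cdot\na V\ge-C$, and $\nu(B_R)\asymp R^d$ for $R\ge1$. The strip
$\{|x_1|\le1\}$ has finite measure.

\emph{Step 1: a Nash inequality.} For $r\ge1$, let $\vC_r$ be the $r$-neighborhood of $\vC$. We claim that
\begin{equation}\label{nash}
\int_{\vC_r}u^2d\nu\le Cr^2\|\na u\|^2+Cr^{-d}\|u\|_{L^1(\nu)}^2,\qquad u\in D(H).
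\end{equation}
The field $\w x^2x$ is tangent to $\partial\vC$ and has divergence at least $\w x^2$.
Integration by parts gives $\int_{\vC}\w x^{-2}u^2d\nu\le4\|\na u\|^2$, which takes care of
$\vC\cap B_r$. The rest of each half-cone is covered, with bounded overlap, by its intersections with balls of
radius $r/2$ centered at points of the half-cone outside $B_r$. These sets are convex and have
$\nu$-measure at least $cr^d$, and $V$ has bounded oscillation on each of them. The Poincar\'e inequality
on these sets proves \eqref{nash} with $\vC$ in place of $\vC_r$.

Now take a point of $\vC_r\setminus\vC$, at angle $\pi/4+\vartheta$ from the $x_1$-axis. Join it
along its meridian to the point at angle $\pi/4-\vartheta/2$. The arc has length at most $Cr$,
$e^{-V}$ does not decrease along it, and the angular Jacobian is comparable to $1$. So
$\int_{\vC_r\setminus\vC}u^2d\nu\le C\int_{\vC}u^2d\nu+Cr^2\|\na u\|^2$, and \eqref{nash} follows.

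\emph{Step 2: an upper bound.} Let $R$ be large, $|f_0|\le1_{B_R}/\nu(B_R)$, and $f(t)=e^{-tL}f_0$.
For $t\ge R^2$ take $r=\eta\sqrt t$, with $\eta>0$ small and fixed. On
$B_{r^{1+\ep/4}}\setminus\vC_r$ we have $U\ge cr^{\ep/2}$, and $f$ is bounded. Outside $B_{r^{1+\ep/4}}$ we
use Lemma \ref{basic} (a) with $\psi=|x|/\sqrt t$. It follows that
$\int_{x\notin\vC_r}f(s)^2d\mu\le C_\eta t^{-d/2}$ for $s\le2t$. By \eqref{nash} and Lemma
\ref{st}, started at time $t$,
\[
\|f(2t)\|^2\le\frac1t\int_t^{2t}\|f(s)\|^2ds\le C\eta^2\|f(t)\|^2+C_\eta t^{-d/2}.
\]
Choose $\eta$ with $C\eta^2\le2^{-d}$. Since $\|f_0\|^2\le CR^{-d}$, iteration gives, uniformly in $R$,
\begin{equation}\label{up}
\|f(t)\|\le C(R^2+t)^{-d/4},\qquad t\ge0 .
\end{equation}

\emph{Step 3: a lower bound for odd data.} Take $f_0=\operatorname{sgn}(x_1)1_{B_R}/\nu(B_R)$. Let $\chi(x_1)$ be
smooth with $|\chi|\le1$, and equal to $\operatorname{sgn}x_1$ for $|x_1|\ge1$. Then
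\[
\Big|\frac d{dt}\int\chi f\,d\mu\Big|=\Big|\int v_1\chi'f\,d\mu\Big|\le C\|f(t)\| .
\]
By \eqref{up}, the integral of the right side over $t\ge0$ is $O(R^{2-d/2})$, and $d\ge5$. Also
$\int\chi f_0\,d\mu\to1$ as $R\to\infty$. We can therefore fix $R$ so that $\int|f(t)|\,d\mu\ge\frac12$ for all $t$.
Next,
\[
-L^*(|x+v|^2+|v|^2)=4n-2x\cdot\na V-4v\cdot\na V-2|v|^2\le C ,
\]
so $\int|x|^2|f(t)|\,d\mu\le Ct$ for $t\ge1$. Thus $|f(t)|$ has mass at least $\frac14$ in
$B_{C\sqrt t}$, and $\|f(t)\|\ge ct^{-d/4}$. By Theorem \ref{main} (a) and \eqref{up},
$\|(1-\Pi)f(t)\|\le\|\vE(t/2)\|\,\|f(t/2)\|=o(t^{-d/4})$. For large $t$ we obtain
\[
\w{e^{-2tL}f_0,f_0}=\w{f(t),Jf(t)}\ge ct^{-d/2}\ge c'\w{e^{-2tL}|f_0|,|f_0|},
\]
where the last inequality is \eqref{up} for $|f_0|$. Since $\int f_0\,d\mu=0$ and
$\int|f_0|\,d\mu=1$, no function $c(t)$ can serve for both $u=\gm f_0$ and $u=\gm|f_0|$.
\end{proof}

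\noindent{\bf Remarks.} (a). If $n=1$ and $\rho>0$, the limits $V(\pm\infty)$ may differ.
Theorem \ref{main} (c) covers this case, with
$h_t(0,0)\sim(\pi t)^{-1/2}(e^{-V(+\infty)}+e^{-V(-\infty)})^{-1}$.

(b). We have not determined the best exponent $\ep$ in \eqref{mainc}. For $\rho\ge1$,
\eqref{mainb} gives every exponent smaller than $(n+1)/2$; the endpoint is not treated here.

\appendix
\section{The heat kernel of the Witten Laplacian}

We assume the hypotheses of Theorem \ref{main} (c), and write $h^y_t=h_t(\cdot,y)$ and $h_t=h^0_t$.
The function $h_t(x,y)e^{-V(x)}$ is the transition density of a Brownian motion with bounded
drift. It is therefore $O(e^{-|x-y|^2/5t})$, locally uniformly in $t>0$. By symmetry and
the maximum principle, $h_t^y\le C\w y^C$ for $t\ge1$.

Since $H|x|^2$ is bounded, $\int|x|^2h_t\,d\nu\le Ct$. So half of the mass of $h_t$ lies in
$B_{C\sqrt t}$. As $\nu(B_r)\le Cr^{2s'}$ for $r\ge1$,
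\begin{equation}\label{low}
\|h_t\|\ge ct^{-s'/2},\qquad t\ge1 .
\end{equation}
By the spectral theorem $\ln\|h_t\|$ is convex and nonincreasing. By \eqref{low}, its derivative is then
$O(t^{-1}\ln t)$. Hence, for large $t$,
\begin{equation}\label{shift}
\|h_{t+\tau}\|=\big(1+O(\tau t^{-1}\ln t)\big)\|h_t\|,\qquad0\le\tau\le t/\ln t .
\end{equation}

\begin{prop}\label{heat}
There is $\ep>0$ such that, for large $t$,
\[
\Big\|e^{-tH}u-\Big(\int u\,d\nu\Big)h_t\Big\|\le Ct^{-\ep}\|h_t\|\,\|\w x^su\| .
\]
\end{prop}
\begin{proof}
Fix $\eta\in\,]0,\frac14]$ with $(1-2\eta)s>s'$. Put $\tau=t^{1-\eta}$, $M=M_H(\tau)$,
$R=t^{1/2-\eta}$ and $\beta=\delta_0/4$. By \eqref{shift}, it is enough to prove the estimate at
time $t+\tau$. The spectral theorem gives $\|e^{-\tau H}w\|\le\|Mw\|$. If $g\in L^2(\nu)$ and
$0\le g\le t^C$, then by \eqref{aver} the functions
\begin{equation}\label{Gs}
G=t^{-N}+e^{-\sigma H}Mg,\qquad\sigma\ge0,
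\end{equation}
satisfy $|HG|\le R^{-2}G$. We take $N$ large, so that by \eqref{low} the terms $t^{-N}$ below are negligible.

First let $|y|\le t^\beta$ and $w=M(h^y_t-h_t)$. Apply Lemma \ref{grad} to \eqref{Gs} with $g=w_\pm$:
\[
\|w\|^2=(e^{-tH}Mw)(y)-(e^{-tH}Mw)(0)\le Ct^{-\beta}\big(\|h_t\|\,\|w\|+t^{-N}\big).
\]
Therefore
\begin{equation}\label{near}
\|h^y_{t+\tau}-h_{t+\tau}\|\le Ct^{-\beta}\|h_t\|,\qquad|y|\le t^\beta .
\end{equation}

Next we claim that
\begin{equation}\label{mid}
\|e^{-(t+\tau)H}1_{B_r\setminus B_1}\|_{L^2\to L^2}\le C\nu(B_r)^{1/2}\|h_t\|,\qquad1\le r\le R .
\end{equation}
Let $Y$ be the diffusion generated by $-H$, started at $0$. If $Y$ stays in $B_r$ up to time $t$
with probability at least $\frac12$, then $\nu(B_r)^{1/2}\|h_t\|\ge\frac12$ and \eqref{mid} is
trivial. Otherwise take $y\in B_r\setminus B_1$, and let $T$ be the first time at which $|Y|=|y|$. Then $T\le t$
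with probability at least $\frac12$. Put $g=Mh_t^y$. For $\sigma\le t$, the spectral theorem gives
$(e^{-\sigma H}Mg)(y)\ge\|g\|^2$. By the strong Markov property, and by \eqref{Har} applied to \eqref{Gs},
\[
\|h_t\|\,\|g\|\ge(e^{-tH}Mg)(0)\ge\E\big[(e^{-(t-T)H}Mg)(Y_T);\,T\le t\big]\ge c\|g\|^2-t^{-N}.
\]
Thus $\|h^y_{t+\tau}\|\le\|g\|\le C\|h_t\|$, which proves \eqref{mid}.

Now let $\|\w x^su\|=1$. For the part of $u$ in $B_{t^\beta}$ we use \eqref{near}. By
\eqref{mid}, a dyadic shell of radius $r\in[t^\beta,R]$ contributes at most
$Cr^{s'-s}\|h_t\|$. The part outside $B_R$ has norm at most $R^{-s}$, which is
$O(t^{-\ep})\|h_t\|$ by \eqref{low}. Finally $\int_{|x|\ge t^\beta}|u|\,d\nu\le Ct^{-\beta(s-s')}$.
\end{proof}

The last proof is a relative entropy argument, as in \cite{bds}, where the overdamped
equation with a logarithmic potential is studied; see also \cite{akb}. The use of chains
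of annuli follows \cite{gs}.

\begin{prop}\label{Z}
If $x\cdot\na V\to a$ at infinity, then $h_t(0,0)Z(t)\to1$.
\end{prop}
\begin{proof}
If $\nu(\R^n)<\infty$, this follows from the spectral theorem, since $\ker H$ consists of the
constants. So assume $\nu(\R^n)=\infty$. Then $Z(t)\to\infty$ and $d:=n-a\ge0$. Let
$p=e^{-|x|^2/4t}/Z(t)$. The mass which $p\nu$ gives to any fixed ball tends to $0$. Integration by parts gives
$2tZ'/Z=\int(n-x\cdot\na V)p\,d\nu\to d$, and
\[
(\partial_t+H)p=\frac{\xi p}t,\qquad 2\xi=\int x\cdot\na V\,p\,d\nu-x\cdot\na V=a-x\cdot\na V+o(1).
\]
Put $w=h_t/p-1$, $Q=\int w^2p\,d\nu$ and $D=t\int|\na w|^2p\,d\nu$. Both $w$ and $\xi$ have mean zero for $p\nu$. The
Gaussian bound on $h_t$ justifies the energy identity
\begin{equation}\label{Q}
tQ'=-2D-\int(w^2+2w)\,\xi\,p\,d\nu .
\end{equation}

We need a Poincar\'e inequality for $p\nu$. Let $A_j=B_{2^{j+2}}\setminus B_{2^j}$ for $j\ge1$ and
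$A_0=B_4$. Let $m_j=\nu(A_j)$, and let $w_j$ be the $\nu$-mean of $w$ on $A_j$. Then
$m_{j+1}/m_j\to2^d$ and $\nu(A_j\cap A_{j+1})\asymp m_j$. Fix an integer $l$ and put
$\mathsf e=\|1_{B_{2^{l+3}}}\na w\|$. By \eqref{P}, for $j\le l$,
\[
\|1_{A_j}(w-w_j)\|+m_j^{1/2}|w_{j+1}-w_j|\le C2^j\mathsf e .
\]
If $d<1$, put $\bar w=w_0$ and use $m_j/m_k\le C2^{j-k}$ for $k\le j$. If $d\ge1$, put $\bar w=w_l$
and use $m_j/m_k\le C2^{(j-k)/2}$ for $k\ge j$. In both cases a telescoping sum gives
\begin{equation}\label{chain}
\|1_{A_j}(w-\bar w)\|\le C\,2^l\,2^{-(l-j)/4}\,\mathsf e,\qquad j\le l .
\end{equation}
Integrating $\dv(x\,u^2pe^{-V})$ shows that
\[
\int t^{-1}|x|^2u^2p\,d\nu\le C\int(u^2+t|\na u|^2)p\,d\nu .
\]
Apply this to $u=w-\bar w$, and choose $l$ with $K\sqrt t\le2^l<2K\sqrt t$, where $K$ is a large
constant. The part of $\int u^2p\,d\nu$ outside $B_{2^l}$ can then be absorbed. On $B_{2^{l+3}}$
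we have $p\asymp1/Z(t)$. So \eqref{chain} gives
\[
Q+\bar w^2=\int(w-\bar w)^2p\,d\nu\le CD .
\]
For fixed $r$, \eqref{chain} and the bound $\bar w^2\le CD$ also give
$\int_{B_r}w^2p\,d\nu=o(1)D$. Hence $\int w^2|\xi|p\,d\nu=o(1)D$. Since $\int\xi^2p\,d\nu\to0$,
\eqref{Q} becomes $tQ'\le-cQ+o(1)$, and $Q\to0$.

Finally $\|h_t-p\|^2\le Q/Z(t)$. As $Z$ is regularly varying,
$\|p\|^2=Z(t/2)/Z(t)^2\sim1/Z(2t)\asymp1/Z(t)$. Thus $h_{2t}(0,0)=\|h_t\|^2\sim1/Z(2t)$.
\end{proof}

\end{document}
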